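\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\C{\mathbb{C}}\def\F{\mathbb{F}}\def\T{\mathbb{T}}
\def\cG{\mathcal{G}}\def\cO{\mathcal{O}}\def\cF{\mathcal{F}}
\def\End{\mathrm{End}}\def\Hom{\mathrm{Hom}}\def\Pic{\mathrm{Pic}}\def\Fil{\mathrm{Fil}}
\def\SL{\mathrm{SL}}\def\GL{\mathrm{GL}}\def\SU{\mathrm{SU}}\def\Hg{\mathrm{Hg}}\def\gr{\mathrm{gr}}
\newcommand\stm[2]{\medskip\noindent\textbf{#1.} \textit{#2}\medskip}
\newcommand\pf{\noindent\textit{Proof.} }
\newcommand\qedto[1]{\textit{QED to #1}\medskip}

\title{Simple factors of Jacobians in the abelian tower of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Jacobian of an unramified abelian cover of a curve $X$ splits, up to isogeny, into Prym varieties, one for each cyclic subcover. Do these split further, and which of them are isogenous? The answer was known for very general $X$, a condition which says nothing about curves over number fields. We answer both questions, up to finitely many covers, for every non-hyperelliptic curve whose Jacobian has endomorphism ring $\Z$. All but finitely many of its Prym varieties are simple, pairwise non-isogenous, and have the largest possible Hodge group. It follows that all products of them satisfy the Hodge conjecture and, when $X$ is defined over a number field, the Tate and Mumford--Tate conjectures.
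\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective complex curve of genus $g\ge2$, with Jacobian $J$. A character $\chi$ of $\pi_1(X)$ of finite order $d>1$ determines a cyclic unramified cover of $X$. The new part of the Jacobian of that cover is the \textit{Prym variety} $P_\chi$. It has dimension $(g-1)\varphi(d)$ and carries an action of $\Z[\zeta_d]$. The Jacobian of any unramified abelian cover of $X$ is isogenous to a product of $J$ and some of the $P_\chi$. Finding the simple factors of all these Jacobians therefore amounts to finding all homomorphisms between the $P_\chi$.

For the thrice-punctured line, the corresponding tower consists of the Fermat curves. There the problem was solved by Koblitz--Rohrlich \cite{KR} and Aoki \cite{Ao}, using complex multiplication. Zarhin \cite{Za} treats the curves $y^p=f(x)$ when $f$ has large Galois group.

For unramified covers, the available tool has been to let $X$ move. Looijenga \cite{Lo} computed the monodromy of $P_\chi$ over the moduli space (see also \cite{Rai}). By Andr\'e's theorem \cite{An}, this gives the Hodge group of $P_\chi$ for very general $X$. Biswas--Paranjape \cite{BP} proved the Hodge conjecture for general Prym varieties of double covers. But each $\chi$ has its own exceptional locus in moduli, and the union of these loci could a priori contain every curve over $\overline\Q$.

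For a \textit{given} curve, the strongest result we know is due to Dolce--Tropeano \cite{DT}. They bound Mordell--Weil ranks in abelian towers, and deduce that a fixed simple abelian variety occurs in the tower with bounded multiplicity. This leaves open whether the $P_\chi$ themselves are simple. To our knowledge, no curve over $\overline\Q$ was known for which all but finitely many are. We prove:

\stm{Main Theorem}{Let $X$ be a non-hyperelliptic complex curve of genus $g\ge3$ with $\End(J)=\Z$. There is a $d_0=d_0(X)$ with the following properties.}

\noindent\textbf{(a)} \textit{If $\chi$ has order $d>d_0$, then $\End(P_\chi)=\Z[\zeta_d]$, so $P_\chi$ is simple. Its Hodge group is the full special unitary group $\SU_\chi$ of Section 2.}

\smallskip\noindent\textbf{(b)} \textit{If $\chi_1,\dots,\chi_s$ have orders $>d_0$ and generate distinct groups, then the $P_{\chi_i}$ are pairwise non-isogenous, and their product has Hodge group $\prod_i\SU_{\chi_i}$.}

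\smallskip\noindent\textbf{(c)} \textit{Every product of powers of these $P_{\chi_i}$ satisfies the Hodge conjecture. If $X$ is defined over a number field, it also satisfies the Mumford--Tate and Tate conjectures, for every prime $\ell$.}\medskip

Only finitely many characters have order $\le d_0$. Nothing is assumed about the factorization of $d$, or about the Mumford--Tate conjecture for $J$. We do not compute $d_0$. The algebraic cycles needed in (c) were constructed by Schoen \cite{Sc}; what is new is that there are no other Hodge or Tate classes.

The proof reduces $X$ modulo a prime $p\nmid d$. An unexpected Galois-invariant tensor gives a sequence of coherent cohomology classes, each obtained from the last by the Deligne--Illusie map. Using the stability of Picard bundles, we show that this can happen only on a hypersurface in the reduced Jacobian, of degree polynomial in $p$. For suitable small $p$, the Galois orbit of $\chi$ is too large to fit in that hypersurface.

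Iterating the Deligne--Illusie map on character eigenspaces, and comparing degrees on the Jacobian, is the method of \cite{DT}. The degree argument is also related to the periodic flows of \cite{LSZ}. Playing a small prime not dividing $d$ against the growth of $d$ is a familiar device, used for instance in \cite{Hi,Ga,DT}. The new points are the treatment of tensors, where the relevant bundles have degree zero and first Chern classes no longer suffice, and the comparison of two different characters.

\subsection{Notation and terminology}

\noindent $V_\chi=H^1(X,\C_\chi)$ \quad twisted cohomology (\S2)

\noindent $L_\chi$ \quad the flat line bundle of $\chi$

\noindent $\Hg$, MT \quad Hodge and Mumford--Tate groups

\noindent $E,E'$ \quad the Picard bundles (\S3.2)

\noindent $\cG$ \quad the Galois group acting on characters (\S3.3)

\noindent $t_p(\chi)$, $t(\chi_1,\chi_2)$ \quad dimensions of spaces of invariant tensors (\S3.3)

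\noindent $v$, $\Psi$ \quad Verschiebung and the Deligne--Illusie map (\S3.4)

\noindent $\omega(d)$ \quad the number of primes dividing $d$

\noindent $C$ \quad a constant depending only on $X$, not always the same

\section{The Prym varieties}

Let $Y\to X$ be the cyclic cover attached to $\chi$, of degree $d\ge3$. Evaluate the $d$th cyclotomic polynomial at a generator of the deck group. Then $P_\chi$ is the identity component of the kernel of this endomorphism of $\mathrm{Jac}(Y)$. We have
$$H^1(P_\chi,\C)=\bigoplus_\psi V_\psi\,,$$
where $\psi$ runs over the generators of $\langle\chi\rangle$. By Riemann--Roch, each $V_\psi$ has Hodge numbers $(g-1,g-1)$. It is dual to $V_{\psi^{-1}}$.

A polarization makes $H^1(P_\chi,\Q)$ a Hermitian space of dimension $2g-2$ over $\Q(\zeta_d)$. Let $\SU_\chi$ be its special unitary group, viewed as a group over $\Q$. The lines $\bigwedge^{2g-2}V_\psi$ have type $(g-1,g-1)$, so together they are spanned by Hodge classes, the \textit{Weil classes}. Hence
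\begin{equation}\label{upper}\Hg(P_\chi)\subseteq\SU_\chi\,,\qquad \SU_{\chi}(\C)=\prod_{\{\psi,\psi^{-1}\}}\SL(V_\psi)\,.\end{equation}

Neither hypothesis of the Main Theorem can simply be dropped. If $X$ is hyperelliptic, the involution identifies $V_\chi$ with $V_{\chi^{-1}}$, so every $P_\chi$ has extra endomorphisms. If $X$ maps onto a curve of smaller genus $\ge2$, then infinitely many characters pulled back from that curve have non-simple $P_\chi$.

\section{Background}

From now on $X$ is non-hyperelliptic. Until the end of Section 5.4 it is defined over a number field $k\subset\overline\Q\subset\C$ and has a $k$-point.

\subsection{Sheaves on abelian varieties}

Let $B$ be an abelian variety of dimension $\ge2$ over an algebraically closed field, with polarization $\Theta$. Degree and (semi)stability are taken with respect to $\Theta$, in the sense of slopes. Our sheaves will be given off a subset of codimension $\ge2$, and we always take their reflexive extensions. Put
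$$q(\cF)=-2\,\mathrm{ch}_2(\cF)\,\Theta^{\dim B-2}\in\Z\,.$$
Call a bundle \textit{homogeneous} if it is a successive extension of line bundles in $\Pic^0(B)$. The following hold in any characteristic.

\smallskip\noindent\textbf{(S1)} Tensor products of semistable sheaves are semistable. So are their pullbacks by isogenies, for the pulled-back polarization \cite{MN,RR}.

\smallskip\noindent\textbf{(S2)} If $\cF$ is torsion-free and semistable of degree $0$, then $q(\cF)\ge0$. This is Bogomolov's inequality \cite{La1} combined with the Hodge index theorem. If moreover $\cF$ is reflexive and $q(\cF)=0$, then $\cF$ is homogeneous \cite{La2,MN}.

\smallskip\noindent\textbf{(S3)} The direct image of a line bundle in $\Pic^0(B)$ under an isogeny is homogeneous \cite{Mu}.\smallskip

Call $\cF$ \textit{anisotropic} if $\Hom(M,\cF)=0$ for all $M\in\Pic^0(B)$. By (S3) and the projection formula, pullback by an isogeny preserves this property.

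\subsection{Picard bundles}

Let $\theta$ be the principal polarization of $J$. Normalize the Poincar\'e bundle along the rational point of $X$. On $J\setminus\{0\}$ we have two bundles of rank $g-1$, with fibres
$$E(L)=H^0(X,\Omega\otimes L)\,,\qquad E'(L)=H^1(X,L)\,.$$
By Serre duality $E'=(-1)^*E^\vee$. Recall that $c_1(E)=-\theta$. Grade $G=E\oplus E'$ by putting $E$ in degree 1 and $E'$ in degree 0. For a tensor construction $T$, write $T^j$ for the degree $j$ part of $T(G)$.

\stm{Proposition 3.1}{The following hold over $\C$, and for the reductions of $X$ in all sufficiently large characteristics.}

\noindent\textbf{(a)} \textit{$E$ and $E'$ are stable.}

\smallskip\noindent\textbf{(b)} \textit{If $f(y)=\pm y+\tau$ is not the identity of $J$, then the sheaves $\Hom(E,f^*E)$ and $\Hom(E',f^*E')$ are anisotropic.}

\smallskip\noindent\textbf{(c)} \textit{Let $T(G)=\End(\End\,G)$. Then $T^0$ is semistable of degree $0$. It is the direct sum of the trivial bundle of $\GL(E)\times\GL(E')$-invariants and an anisotropic sheaf.}\medskip

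\pf (a) As in \cite{EL}, we restrict to a curve. Let $\mathcal N$ be a general line bundle of degree $2g-1$, and embed $X$ in $J\setminus\{0\}$ by $x\mapsto \mathcal N\otimes\Omega^{-1}(-x)$. Up to a twist, $E$ restricts to the kernel $K$ of $H^0(\mathcal N)\otimes\cO\to \mathcal N$. The stability of $K$ is known (see e.g.\ \cite{Ca}), and the proof is short.

The dual $K^\vee$ has slope $2+1/(g-1)$. Let $Q$ be a quotient bundle of $K^\vee$, of rank $r$ with $0<r<g-1$. It is globally generated and $H^0(Q^\vee)=0$. Since $r+1$ general sections generate $Q$, there is an exact sequence $0\to Q^\vee\to\cO^{r+1}\to\det Q\to0$. Thus $h^0(\det Q)\ge r+1$. As $X$ is not hyperelliptic, Clifford's theorem gives $\deg Q\ge2r+1$. So $K$ is stable. Our curve is a general translate of one of class $\theta^{g-1}/(g-1)!$, and hence $E$ is stable. So is $E'$.

(b) Near $0$, the complex $R\Gamma(X,\Omega\otimes L)$ is represented by a map $\cO^g\to\cO$. Its entries form a system of parameters generating the maximal ideal, since its derivative is the Serre duality pairing. The kernel $E$ is therefore not locally free at $0$, as $g\ge3$.

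A nonzero map $M\otimes E\to f^*E$ with $M\in\Pic^0(J)$ is an isomorphism, by (a). Comparing singular points gives $\tau=0$, so $f=-1$. Put $\mathcal N'=\Omega^2\otimes \mathcal N^{-1}$. On the curve of (a), $(-1)^*E$ has fibres $H^0(\mathcal N'(x))$. Up to a twist it is an extension of the degree $-1$ line bundle $\mathcal N'\otimes\Omega^{-1}$ by $H^0(\mathcal N')\otimes\cO=\cO^{g-2}$. So it is unstable there, whereas $E$ is stable there. This is a contradiction. The claim for $E'$ follows by duality.

(c) Let $A$ and $A'=(-1)^*A$ be the sheaves of trace-free endomorphisms of $E$ and $E'$. Then $T^0$ is the sum of $(\End\,E)^{\otimes2}$, $(\End\,E')^{\otimes2}$ and four copies of $\End\,E\otimes\End\,E'$. It is semistable by (S1). After removing the invariants, what remains is a sum of copies of
$$A\,,\quad A'\,,\quad \End(A)/\cO\,,\quad \End(A')/\cO\,,\quad \Hom(A,A')\,.$$
By semicontinuity and the properness of $\Pic^0(J)$, it suffices to show that these are anisotropic over $\C$.

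Over $\C$, the sheaf $A$ and its \'etale pullbacks are polystable \cite[\S3.2]{HL}. Let $A_0$ be the bundle of trace-free endomorphisms of $\Omega^1_{\mathbb P^{g-1}}$. By the local description in (b), the completion of $A$ at $0$ is the completion of the graded module $\bigoplus_nH^0(A_0(n))$. The bundle $A_0$ comes from an irreducible representation of the Levi subgroup, so it is stable. Hence that module has no endomorphisms of negative degree, and only scalars in degree 0. Its completion thus has a local endomorphism ring and is indecomposable. Therefore $A$ and all its connected \'etale pullbacks are stable.

In particular $A$ is anisotropic, having rank $>1$. A nonzero map $M\otimes A\to A$ with $M\ne\cO$ would be an isomorphism. Then $M$ would be torsion, and $A$ would acquire a non-scalar endomorphism on the \'etale cover trivializing $M$. So $\End(A)/\cO$ is anisotropic. The same holds for $A'$. Finally, a nonzero map $M\otimes A\to A'$ would be an isomorphism. But on the curve of (a), $A$ is semistable and $A'$ is not. \qedto{Proposition 3.1}

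\subsection{The Galois action on characters}

Identify the group of finite order characters with
$$\T=H^1_{\textrm{\scriptsize\'et}}(X_{\overline\Q},\Q/\Z)\cong(\Q/\Z)^{2g}.$$
The map $\chi\mapsto L_\chi$ is a group isomorphism from $\T$ to the torsion of $J$. Let $\cG\subset\GL_{2g}(\widehat\Z)$ be the image of $\mathrm{Gal}(\overline\Q/k)$ acting on $\T$. Give it Haar measure of mass 1. After enlarging $k$, we have:

\smallskip\noindent\textbf{(G1)} $\cG=\prod_\ell\cG_\ell$, with $\cG_\ell\subset\GL_{2g}(\Z_\ell)$ \cite{Se}.

\smallskip\noindent\textbf{(G2)} For some $c\ge1$, $\cG$ contains the $c$th powers of all scalars in $\widehat\Z^\times$ (Serre; see \cite[Th\'eor\`eme 3]{Wi}).

\smallskip\noindent\textbf{(G3)} Suppose $\End(J)=\Z$. Every open subgroup of $\cG_\ell$ spans $M_{2g}(\Q_\ell)$ \cite{Fa}. Given $m$, for all large $\ell$, every subgroup of index $\le m$ in $\cG_\ell$ spans $M_{2g}(\F_\ell)$ modulo $\ell$ \cite{MW}.\smallskip

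Any fixed open subgroup of $\cG$ which is a product has the same three properties.

Call $p$ \textit{admissible} if it splits completely in $k$ and is sufficiently large in terms of $X$. Admissible primes have positive density. For each of them fix an embedding $\overline\Q\to\overline\Q_p$, so that $k\subset\Q_p$. Write $\bar X,\bar J$ for the reductions. They are defined over $\F_p$, and we regard them over $\overline\F_p$. Reduction identifies the prime-to-$p$ part of $\T$ with the prime-to-$p$ torsion of $\bar J$.

Let $V_{\chi,p}$ be the \'etale version of $V_\chi$, with coefficients in $\overline\Q_p$. Consider the vectors fixed by some open subgroup of the Galois group. Let $t_p(\chi)$ be the dimension of the space of such vectors in $\End(\End\,V_{\chi,p})$. Let $t(\chi_1,\chi_2)$ be the corresponding dimension in $\Hom(V_{\chi_1,p},V_{\chi_2,p})$.

By Faltings \cite{Fa}, $t(\chi_1,\chi_2)$ is the dimension of an eigenspace of $\Hom(P_{\chi_2},P_{\chi_1})\otimes\overline\Q$. It is independent of $p$ and symmetric in $\chi_1,\chi_2$. By transport of structure,
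\begin{equation}\label{galinv}t_p(\gamma\chi)=t_p(\chi)\,,\qquad t(\gamma\chi_1,\gamma\chi_2)=t(\chi_1,\chi_2)\qquad(\gamma\in\cG).\end{equation}

\subsection{The Deligne--Illusie map}

Fix an admissible $p$. Let $F:\bar X\to\bar X$ be the relative Frobenius, and let $\sigma$ be the Frobenius automorphism of $\overline\F_p$. The Verschiebung $v:\bar J\to\bar J$ is $L\mapsto F^*L$. It satisfies $v(\sigma L)=L^p$ and $v^*\theta\equiv p\theta$. Hence, on $\bar J$ and on $\bar J^2$ with a product polarization,
\begin{equation}\label{scale}\deg v^*\cF=p\deg\cF\,,\qquad q(v^*\cF)=p^2q(\cF)\,.\end{equation}

For $vL\ne0$, let $H(L)$ be the first de Rham cohomology of $F^*L$ with its canonical connection. Its Hodge filtration has $\gr\,H=v^*G$. The lift of $\bar X$ to $\Z_p$ gives the splitting of $F_*\Omega^\bullet$ of Deligne--Illusie \cite{DI}. Tensoring with the Poincar\'e bundle, we obtain an isomorphism of bundles
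$$\Psi:G\longrightarrow H\,,$$
defined over $\F_p$. We need two facts about it.

\smallskip\noindent\textbf{(D1)} For general $L$, the subspace $\Psi(E'(L))$ is complementary to $\Fil^1H(L)$. This is Raynaud's theorem \cite[Th\'eor\`eme 4.1.1]{Ray} that $H^1(L)\to H^1(F^*L)$ is bijective for general $L$.

\smallskip\noindent\textbf{(D2)} Let $Y$ be a smooth projective curve over $W=W(\overline\F_p)$. Split the Hodge filtration of $H^1_{dR}(Y/W)$. Then crystalline Frobenius is $\Phi=U\circ p^{\deg}$, where $p^{\deg}$ is $p$ in degree 1 and $1$ in degree 0. The map $U$ is a semilinear bijection, and modulo $p$ it is $\sigma$ followed by the Deligne--Illusie map of $Y$ \cite{FM,HW}.\smallskip

Local Frobenius lifts extend uniquely to \'etale covers. So if $Y\to X_W$ is an abelian \'etale cover of degree prime to $p$, the map in (D2) is given on each eigenspace by $\Psi$.

\section{The underlying theorems}

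\subsection{The Frobenius constraint}

We use three tensor constructions $T$: namely $\End(\End\,H)$, $H^\vee$ and $\Hom(H_1,H_2)$. In the last case $L$ denotes a pair $(L_1,L_2)$. In each case $T(H(L))$ is filtered, with $\gr^j=T^j(vL)$.

\stm{Definition 4.1}{A chain of length $N$ at $L$ is a sequence $x_0,\dots,x_N$, with $x_i\in T^0(v^iL)$, such that for $i<N$
$$\Psi(x_i)\in\Fil^0\qquad\textrm{and}\qquad\gr^0\Psi(x_i)=x_{i+1}\,.$$}

Chains are defined whenever no coordinate of $v^NL$ vanishes. This holds for all $N$ if the coordinates of $L$ are nonzero of order prime to $p$.

\stm{Proposition 4.2}{Let $\chi,\chi_1,\chi_2$ be nontrivial characters of order prime to $p$, and let $N$ be arbitrary. For $T=\End(\End\,H)$, the last terms of the chains of length $N$ at $L_\chi$ form a space of dimension $\ge t_p(\chi)$. For $T=\Hom(H_1,H_2)$, the last terms of those at $(L_{\chi_1},L_{\chi_2})$ form a space of dimension $\ge t(\chi_1,\chi_2)$.}

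\pf The two cases are alike, so we treat the first. Let $Y\to X_W$ be the cover attached to $\chi$. Put $K=W[1/p]$ and $\mathbf H=H^1_{dR}(Y/W)=\bigoplus_\psi\mathbf H_\psi$. Split its Hodge filtration compatibly with this decomposition.

Let $\mathbf I\subset T(H^1_{\textrm{\scriptsize\'et}}(Y_{\overline K},\Q_p))$ consist of the vectors fixed by an open subgroup of $\mathrm{Gal}(\overline K/K)$. This representation is crystalline with finite image. It is therefore unramified, and hence trivial. The crystalline comparison theorem embeds $\mathbf I\otimes K$ in $\Fil^0T(\mathbf H)[1/p]$, with $\Phi$ acting as $1\otimes\sigma$.

Put $\Lambda=(\mathbf I\otimes K)\cap T(\mathbf H)$. This lattice is saturated. By (D2), $\Phi=T(U)\circ p^{\deg}$ on $T(\mathbf H)$, so $\Phi\Lambda\subseteq\Lambda$. Since all slopes are zero, $\Phi\Lambda=\Lambda$.

The deck group acts separately on each of the four tensor factors, and preserves $\Lambda$. Let $\Lambda_i$ be the summand of $\Lambda$ in $T(\mathbf H_{\chi^{p^i}})$. Then $\Phi$ maps $\Lambda_i$ bijectively to $\Lambda_{i+1}$, and $\Lambda_0$ has rank $\ge t_p(\chi)$.

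Modulo $p$, the map $\Phi$ on $\Fil^0$ is $\Psi\circ\sigma\circ\gr^0$. So $S_i=\gr^0(\Lambda_i/p)\subset T^0(L_\chi^{p^i})$ has dimension $\mathrm{rank}\,\Lambda_0$. Moreover $\Psi(\sigma S_i)\subset\Fil^0$, and $\gr^0\Psi(\sigma S_i)=S_{i+1}$. Now $\Psi$ commutes with $\sigma$, and $\sigma^{-i}(L^{p^i})=v^iL$. Thus the spaces $\sigma^{-i}S_i$ provide the required chains. \qedto{Proposition 4.2}

\subsection{Generic chains}

We let $L=f(y)$ vary in one of the following families, with parameter $y\in B$. Subscripts 1 and 2 on $E,E',H,\theta$ denote pullback by the two coordinates of $f$.

\smallskip\noindent\textbf{(I)} $B=\bar J$, $f$ is the identity, $\Theta=\theta$, and $T=\End(\End\,H)$.

\smallskip\noindent\textbf{(II)} $B=\bar J^2$, $f$ is the identity, $\Theta=2\theta_1+\theta_2$, and $T=\Hom(H_1,H_2)$.

\smallskip\noindent\textbf{(III)} $B=\bar J$, $f(y)=(n_1y+\tau_1,\,n_2y+\tau_2)$, $\Theta=\theta$, and $T=\Hom(H_1,H_2)$. Here $n_1,n_2$ are coprime with $0<|n_1|\le|n_2|$. The $\tau_i$ have order prime to $p$, and $(n_1,\tau_1)\ne(n_2,\tau_2)$.\smallskip

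Put $h=|n_2|$ in (III), and $h=1$ otherwise. In (II) and (III) we also allow the auxiliary construction $T=H_1^\vee$. All bounds below are uniform in $\tau_1,\tau_2$.

We have $v^if(y)=f_i(v^iy)$, where $f_i$ is a family of the same type, with $\tau_j$ replaced by $v^i\tau_j$. Put $T_i=f_i^*T^0$. The sheaves $E_j,E'_j$ are semistable. In (III) this is (S1). In (II) it follows by restricting to the fibres of the two projections.

For $a\le b$, let $R(a,b)$ be the sheaf on $B$ of chains $x_a,\dots,x_b$ at $f_a(y)$. It is the kernel of
\begin{equation}\label{umap}u:\bigoplus_{i=a}^b(v^{i-a})^*T_i\longrightarrow\bigoplus_{i=a}^{b-1}(v^{i-a})^*f_i^*\bigl(T(H)/\Fil^1\bigr)\,,\end{equation}
where $u$ has components $\Psi(x_i)-x_{i+1}$.

A chain is determined by its first term, and this makes $R(a,b)$ a saturated subsheaf of $T_a$. Indeed, $R(a,a+1)$ is the kernel of a map from $T_a$ to a torsion-free sheaf, and $R(a,b)$ is the preimage of $v^*R(a+1,b)$ in it.

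The source and target of $u$ are filtered by semistable sheaves, with slopes at most $Ch^2p^{b-a}$ in absolute value. This bounds the degree of the image of $u$ from above, and hence $\deg R(a,b)$ from below. It also bounds the degrees of subsheaves of $R(a,b)$ from above. So for bounded $b-a$,
\begin{equation}\label{lowdeg}\textrm{every quotient of $R(a,b)$ has degree }\ge-Ch^2p^{b-a}\,.\end{equation}

In the next two lemmas $N$ is chosen first, depending only on the ranks (and on $l$). We then assume $p>Ch^2$ for a suitable $C$. A \textit{generic} chain means one at the generic point of $B$.

\stm{Lemma 4.3}{Suppose each $T_i$ has a semistable direct summand $Q_i$ of negative degree. Given $l$, there is an $N$ with the following property. There are $l$ consecutive indices $i\le N$ at which every generic chain of length $N$ has zero $Q_i$-component.}

\pf The $R(0,b)$ form a decreasing sequence of saturated subsheaves of $T_0$. So $R(0,b)=R(0,b+l)$ for some bounded $b$. For $b<i\le b+l$, the $Q_i$-component of $x_i$ is then a map $R(0,b)\to(v^i)^*Q_i$. By \eqref{lowdeg}, its image has degree $\ge-Ch^2p^b$. By (S1) and \eqref{scale}, a nonzero image would have degree $\le-p^{b+1}/\mathrm{rank}\,Q_i$. Hence the map is zero. \qedto{Lemma 4.3}

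\stm{Lemma 4.4}{Suppose $h=1$, and each $T_i$ is semistable of degree $0$ with an anisotropic direct summand $Q_i$. There is an $N$ with the following property. For some $i\le N$, every generic chain of length $N$ has zero $Q_i$-component.}

\pf Let $I(a,b)$ be the saturation of the image of the last-term map $R(a,b)\to(v^{b-a})^*T_b$. Colour each pair $a<b$ by the rank of $I(a,b)$. By Ramsey's theorem, there are bounded indices $a_0<\dots<a_5$ all of whose pairs have the same colour. Put $I_j=I(a_j,a_{j+1})$ and $b_j=a_{j+1}-a_j$.

Restricting chains to a final segment gives $I(a_j,a_{j+2})\subseteq(v^{b_j})^*I_{j+1}$. Both sheaves are saturated of the same rank, so they are equal.

Next, the middle terms $x_{a_{j+1}}$ of the generic chains in $R(a_j,a_{j+2})$ form a subspace of the generic fibre of $I_j$. This subspace maps onto the generic fibre of $I(a_j,a_{j+2})$. As the ranks agree, it is the whole fibre, and the map is bijective. Thus $I_j$ lies in the saturated sheaf $(v^{b_j})^*R(a_{j+1},a_{j+2})$. Continuing chains therefore gives an injection of sheaves of equal rank
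\begin{equation}\label{inj}I_j\hookrightarrow(v^{b_j})^*I_{j+1}\qquad(0\le j\le3).\end{equation}

Put $\delta_j=-\deg I_j$. These are nonnegative integers, by semistability. We have $\delta_0\le Cp^{b_0}$ by \eqref{lowdeg}, and $\delta_j\ge p^{b_j}\delta_{j+1}$ by \eqref{inj}. So $\delta_1\le C$ and $\delta_2\le C/p<1$. Hence $\delta_2=\delta_3=\delta_4=0$. The sheaves are reflexive, so \eqref{inj} is an isomorphism for $j=2,3$.

Now $I_2$ and $(v^{b_2})^*T_{a_3}/I_2$ are semistable of degree 0. By (S2) and the additivity of $q$, we get $0\le q(I_2)\le Cp^{2b_2}$. By \eqref{scale}, $0\le q(I_3)\le C$ and $0\le q(I_4)\le C/p^2<1$. So $q(I_4)=0$, and $I_4$ is homogeneous by (S2). It therefore maps to zero in the anisotropic sheaf $(v^{b_4})^*Q_{a_5}$. Take $i=a_5$. \qedto{Lemma 4.4}

\stm{Proposition 4.5}{There are $N$ and $C$, depending only on $X$, such that the following holds for admissible $p>Ch^2$. In family (I), the last term of a generic chain of length $N$ lies in the two-dimensional space of $\GL(G)$-invariants. In families (II) and (III), it is zero.}

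\pf Both conclusions persist along a chain. It suffices to reach them at some bounded index.

\smallskip\textit{Family (I).} By Proposition 3.1(c) and Lemma 4.4, some term $x=x_i$ is invariant under $\GL(E)\times\GL(E')$. We may assume that the chain continues for one more step.

Identify $H$ with $G$ by $\Psi$. By (D1), $\Fil^1$ is generically the graph of a map $\eta:E\to E'$. We have $\eta\ne0$. Otherwise $E\cong\Fil^1\cong v^*E$, which contradicts \eqref{scale} since $\deg E\ne0$.

The condition $x\in\Fil^0$ says that $(1-\eta)\in\GL(G)$ carries $x$ into $\bigoplus_{j\ge0}T^j$. The component of degree $-1$ is $-\eta\cdot x$, where $\eta$ acts as an element of the Lie algebra. So $\eta$ kills $x$. Then so do all conjugates of $\eta$ under $\GL(E)\times\GL(E')$, and these span $\Hom(E,E')$.

In characteristic 0, such an $x$ is a lowest weight vector of weight zero, hence is $\GL(G)$-invariant. This is a statement about the rank of a fixed integer matrix, so it also holds for large $p$.

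\smallskip\textit{Family (III) with $|n_1|=|n_2|=1$.} The sheaf $T_i$ is the sum of $\Hom(E_1,E_2)$ and $\Hom(E'_1,E'_2)$, formed using $f_i$. It is semistable of degree 0, and anisotropic by Proposition 3.1(b). Lemma 4.4 gives $x_i=0$ for some $i$.

\smallskip\textit{The remaining families.} Here $E_2$ has smaller slope than $E_1$, so $\Hom(E_1,E_2)$ is semistable of negative degree. For the auxiliary construction $H_1^\vee$, the degree 0 part $(E_1')^\vee$ is also semistable of negative degree. By Lemma 4.3 there is an $N_1$ such that every generic chain for $H_1^\vee$ of length $N_1$ ends in $0$. This holds whichever index it starts from.

Apply Lemma 4.3 again, now to $\Hom(H_1,H_2)$ with $l=N_1+1$. We get $N_1+1$ consecutive indices at which $x_i$ is just a map $E_1'\to E_2'$. Let $W_i\subset(E_1')^\vee$ be the image of its transpose.

Suppose $i$ and $i+1$ are both in this range. Then $\Psi(x_i)$ preserves $\Fil^1$ and induces zero on it, so it kills $\Fil^1H_1$. The image of its transpose is $\Psi(W_i)$, which therefore lies in $\Fil^0(H_1^\vee)$. This image contains $W_{i+1}$.

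Working backwards, every element of the last $W_i$ ends a generic chain of length $N_1$ for $H_1^\vee$. So the last $W_i$ is zero, and with it the last $x_i$. \qedto{Proposition 4.5}

\stm{Theorem 4.8}{There are $N$ and $C$, depending only on $X$, with the following property. For each admissible $p>Ch^2$ and each family, there is a hypersurface $Z\subset B$ of degree $\le Ch^2p^N$ containing:}

\noindent$\bullet$ \textit{in family (I), every $L_\chi$ with $t_p(\chi)>2$;}

\noindent$\bullet$ \textit{in families (II) and (III), every $y$ with $f(y)=(L_{\chi_1},L_{\chi_2})$ and $t(\chi_1,\chi_2)\ne0$.}

\noindent\textit{Here the characters are nontrivial and of order prime to $p$.}\medskip

\pf Consider the map $u$ of \eqref{umap} with $a=0$ and $b=N$, on the open set where chains are defined. Let $r$ be its generic rank. Near a point where $u$ has rank $r$, its kernel is a subbundle, so the conclusion of Proposition 4.5 holds at that point. By Proposition 4.2, the points listed must therefore be zeros of the nonzero section $\bigwedge^ru$.

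Regard $\bigwedge^ru$ as an alternating tensor. It then lies in a bundle filtered by subbundles, whose graded pieces are tensor products of boundedly many factors. Each factor is the pullback of $E$, $E'$ or one of their duals by a coordinate of some $v^if$ with $i\le N$. Take the smallest step of the filtration containing $\bigwedge^ru$, and project to the corresponding graded piece.

Each of $E,E',E^\vee,(E')^\vee$ embeds in a direct sum of copies of a fixed line bundle, uniformly for large $p$. We thus obtain a nonzero section of a line bundle of degree $\le Ch^2p^N$, which vanishes wherever $\bigwedge^ru$ does. It extends over the omitted set, which has codimension $\ge2$. Let $Z$ be its zero locus. \qedto{Theorem 4.8}

\subsection{The strategy}

From here on we assume $\End(J)=\Z$. The rest of the proof has four steps.

\medskip\noindent\textbf{Step 1:} Show that a large Galois orbit is not contained in a hypersurface of small degree.

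\smallskip\noindent\textbf{Step 2:} Use family (I) to show that the Galois action on each $V_{\chi,p}$ is large.

\smallskip\noindent\textbf{Step 3:} Use families (II) and (III) to separate different characters.

\smallskip\noindent\textbf{Step 4:} Assemble the monodromy groups, and pass from number fields to $\C$.

\section{Classifying the simple factors}

We argue with sequences of counterexamples, suppress the index of the sequence, and pass freely to subsequences. Each sequence comes with orders $d\to\infty$. Put $w=2+\omega(d)$. We may assume that either
$$\textrm{(A)}\ \ w\to\infty\,,\qquad\textrm{or}\qquad\textrm{(B)}\ \ w\textrm{ is bounded}.$$

Call a quantity \textit{small} if it is at most $w^{O(1)}$. Call a positive integer $e$ \textit{negligible} if $\omega(e)=O(\log w)$ in case (A), and if $e$ is bounded in case (B). Small positive integers are negligible, and so is the product of two negligible integers.

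If $e$ is negligible, then $d/\gcd(d,e)$ eventually exceeds any small quantity. In case (A) this is because it is at least $2^{w-O(\log w)}$. In particular, $d$ is not negligible.

Since admissible primes have positive density, there is a small admissible prime not dividing $d$ above any given small bound.

\subsection{Step 1: Galois orbits}

Let $p\nmid d$ be a small admissible prime. The \textit{norm} on $\End(\bar J)$ is the positive definite integral quadratic form $\mathrm{Tr}(\alpha\alpha^\dagger)$. Degrees of subvarieties of $\bar J^r$ are taken with respect to three times the product principal polarization, and are summed over components. The first lemma follows Hindry \cite{Hi}.

\stm{Lemma 5.1}{Let $r\le2$, and let $x=(x_j)\in\T^r$ have order $d$. Suppose $\cG x$ lies in a hypersurface of $\bar J^r$ of small degree. Then there are $\alpha_j\in\End(\bar J)$ of small norm, not all zero, such that $\sum_j\alpha_j(\gamma x_j)$ is constant on a set of $\gamma\in\cG$ whose measure is the reciprocal of a small quantity.}

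\pf Choose a small prime $\ell\nmid pd$ and put $a=\ell^c$. By (G2), multiplication by $a$ permutes $\cG x$.

We show by descending induction on $j$ that $\cG x\subseteq \mathcal C\cup Z_j$. Here $\mathcal C$ is a union of cosets of proper abelian subvarieties, $\dim Z_j\le j$, and both have small degree. The hypothesis starts the induction.

Let $D=\deg Z_j$, and let $b$ be the least power of $a$ exceeding $D^{j+2}$. Then
$$\cG x\subseteq \mathcal C\cup[b]^{-1}\mathcal C\cup(Z_j\cap[b]^{-1}Z_j)\,,$$
and all these sets have small degree, by B\'ezout's theorem.

Let $Z'$ be a $j$-dimensional component of the last intersection. Both $Z'$ and $[b]Z'$ are components of $Z_j$. The stabilizer $S$ of $Z'$ is an intersection of translates of $Z'$, so it has at most $D^{j+1}$ components. If $\dim S<j$, then
$$\deg[b]Z'=\frac{b^{2j}\deg Z'}{|S\cap\ker[b]|}\ge\frac{b^2}{D^{j+1}}>D\,,$$
which is impossible. So $Z'$ is a coset, and we add it to $\mathcal C$. This completes the induction.

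Thus $\cG x$ is covered by a small number of cosets of small degree. One of them, a coset of $B'$ say, contains a proportion of the orbit which is the reciprocal of a small quantity.

The principal polarization restricts to a polarization of $B'$ of small degree $e$. Let $\pi\in\End(\bar J^r)\otimes\Q$ be the orthogonal projection onto $B'$. Then $e(1-\pi)$ is a nonzero endomorphism of small norm which kills $B'$. Take $(\alpha_j)$ to be a nonzero row of it. \qedto{Lemma 5.1}

\stm{Lemma 5.2}{Let $\lambda:M_{2g}(\widehat\Z)\to\T$ be a continuous additive map with finite image. Suppose $\lambda$ is constant on a subset of $\cG$ whose measure is the reciprocal of a small quantity. Then $\lambda$ is killed by a negligible integer.}

\pf Fix $\epsilon>0$, and let $K$ be $\F_\ell$ or $\Q_\ell$. Give $M_{2g}(K)$ the image of the Haar measure of $\cG_\ell$. Suppose a proper affine subspace has measure $\ge\epsilon$.

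If it has at least $m=\lceil2/\epsilon\rceil$ distinct left translates under $\cG_\ell$, then two of them meet in a set of measure $\ge1/m^2$. Their intersection is an affine subspace of smaller dimension. Repeating at most $4g^2$ times, we reach a proper affine subspace of positive measure whose stabilizer $\mathcal H$ has index bounded in terms of $\epsilon$ and $g$.

This subspace contains a coset $\mathcal H\gamma$. If $\mathcal H$ spans $M_{2g}(K)$, the differences of its elements span a nonzero two-sided ideal, which is everything. The subspace would then not be proper. By (G3), we conclude that affine hyperplanes have measure $0$ when $K=\Q_\ell$. They have measure $<\epsilon$ when $K=\F_\ell$ and $\ell$ is large.

It follows that there is a $C(\epsilon)$ with the following property: if $\ell^n>C(\epsilon)$, then each fibre of any additive surjection $M_{2g}(\Z_\ell)\to\Z/\ell^n$ meets $\cG_\ell$ in measure $<\epsilon$. For large $\ell$, reduce modulo $\ell$. For each remaining $\ell$, counterexamples with $n\to\infty$ would, by compactness, converge to a hyperplane over $\Q_\ell$ of measure $\ge\epsilon$.

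Let $e$ be the exponent of the image of $\lambda$. For each prime power $\ell^n$ exactly dividing $e$, some character of $\T$ composed with $\lambda$ gives such a surjection. By (G1), the measures for different $\ell$ multiply. In case (A), take $\epsilon=1/2$ to get $\omega(e)=O(\log w)$. In case (B), the measure in the hypothesis is bounded below, so all the $\ell^n$ are bounded, and hence so is $e$. \qedto{Lemma 5.2}

\stm{Proposition 5.3}{Let $p\nmid d$ be a small admissible prime.}

\noindent\textbf{(a)} \textit{If $x\in\T$ has order $d$, then $\cG x$ does not lie in a hypersurface of $\bar J$ of small degree.}

\smallskip\noindent\textbf{(b)} \textit{Suppose $(x_1,x_2)\in\T^2$ has order $d$, and its orbit lies in a hypersurface of $\bar J^2$ of small degree. Then $n_2x_1-n_1x_2$ has negligible order, for some small coprime integers $n_1,n_2$.}\medskip

\pf We begin with an observation. Let $\delta\in\End(\bar J)$ be nonzero of small norm, let $z$ have order dividing $d$, and let $e$ be negligible. Suppose $e\,\delta(uz)=0$ for all $u\in M_{2g}(\widehat\Z)$. If $ez$ has order $d'$, then $\delta$ kills $\bar J[d']$, so $d'$ divides $\delta$. Thus $d'$ is small, and $z$ has negligible order.

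(a) Suppose the orbit lies in such a hypersurface. Lemma 5.1 supplies $\delta$, and Lemma 5.2 applies to $u\mapsto\delta(ux)$. The observation then shows that $d$ is negligible, which is false.

(b) The two lemmas give $\alpha_1,\alpha_2$ of small norm, not both zero, and a negligible $e$, such that
\begin{equation}\label{rel}\alpha_1(u\,ex_1)+\alpha_2(u\,ex_2)=0\qquad\textrm{for all }u\in M_{2g}(\widehat\Z).\end{equation}
The order $d'$ of $(ex_1,ex_2)$ exceeds every small quantity. Working one prime at a time, choose $\xi:\T\to\Q/\Z$ with $\xi(ex_j)=m_j/d'$ and $\gcd(m_1,m_2,d')=1$.

Apply \eqref{rel} to the maps $u(y)=\xi(y)s$, with $s\in\widehat\Z^{2g}$. We find that $m_1\alpha_1+m_2\alpha_2$ kills $\bar J[d']$, so it is divisible by $d'$. Hence $d'$ divides the Gram determinant of $\alpha_1,\alpha_2$. That determinant is small, so it vanishes.

Therefore $\alpha_1=n_2\delta$ and $\alpha_2=-n_1\delta$, with $n_1,n_2$ small and coprime, and $\delta\ne0$ of small norm. Now apply the observation to $z=n_2x_1-n_1x_2$. \qedto{Proposition 5.3}

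\subsection{Step 2: One character}

Let $p(d)$ be the least admissible prime not dividing $d$. It is small.

\stm{Proposition 5.4}{If the order $d$ of $\chi$ is large enough, then $t_{p(d)}(\chi)=2$.}

\pf The $\GL$-invariants show that $t_p(\chi)\ge2$. Take a sequence with $t_{p(d)}(\chi)>2$ and $d\to\infty$. By \eqref{galinv} and Theorem 4.8 for family (I), the whole orbit $\cG\chi$ lies in a hypersurface of small degree. This contradicts Proposition 5.3(a). \qedto{Proposition 5.4}

\subsection{Step 3: Two characters}

\stm{Proposition 5.5}{Let $\chi_1\ne\chi_2$. Suppose their orders are large enough, and are equal or differ by a factor of $2$. Then $t(\chi_1,\chi_2)=0$.}

\pf We write characters additively. Take a sequence of counterexamples, and let $d$ be the order of the pair. Choose a small admissible prime not dividing $d$. By \eqref{galinv}, Theorem 4.8 for family (II), and Proposition 5.3(b), the character
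$$z=n_2\chi_1-n_1\chi_2$$
has negligible order, for some small coprime $n_1,n_2$. Neither $\chi_j$ has negligible order, so $n_1n_2\ne0$. By symmetry we may assume $|n_1|\le|n_2|$.

Choose $r_1,r_2$ with $r_1n_1+r_2n_2=1$, and put $y=r_1\chi_1+r_2\chi_2$. Then
$$\chi_j=n_jy+\tau_j\,,\qquad\textrm{where }\tau_1=r_2z\textrm{ and }\tau_2=-r_1z\,.$$
We now arrange that $y$ can be moved while the $\tau_j$ stay fixed.

In case (A), remove from $y$ its components at the primes dividing the order of $z$, and absorb them into the $\tau_j$. The order of the new $y$ still has $w-O(\log w)$ prime factors. By (G1), each point of $\cG y$ is reached by an element of $\cG$ fixing both $\tau_j$.

In case (B), we may assume that $z$ is constant along the sequence. Replace $\cG$ by an open product subgroup fixing $z$. The order of $y$ still tends to infinity.

In both cases, smallness has the same meaning for the order of $y$ as for $d$. By \eqref{galinv},
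$$t(n_1y'+\tau_1,\,n_2y'+\tau_2)\ne0\qquad\textrm{for all }y'\in\cG y\,,$$
and these characters are nontrivial. Also $(n_1,\tau_1)\ne(n_2,\tau_2)$, because $\chi_1\ne\chi_2$.

Choose a new small admissible prime $p\nmid d$, with $p>Cn_2^2$. Theorem 4.8 for family (III) puts $\cG y$ in a hypersurface of small degree. This contradicts Proposition 5.3(a). \qedto{Proposition 5.5}

\subsection{Step 4: The monodromy groups}

Let $P$ be a product of Prym varieties of large order, belonging to distinct cyclic groups. Let $S=\prod\SL(V_\psi)$ be the product of the corresponding groups \eqref{upper}. Let $G_\ell$ be the identity component of the Zariski closure of the Galois action on $H^1(P,\overline\Q_\ell)$. It is reductive \cite{Fa}. By Deligne \cite{De} and \eqref{upper}, after extending scalars,
\begin{equation}\label{sandwich}G_\ell\subseteq\mathrm{MT}(P)\subseteq\mathbb G_m\cdot S\,.\end{equation}

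\stm{Lemma 5.6}{Suppose the derived group of $G_\ell$ maps onto every $\SL(V_\psi)$. Suppose also that the $V_\psi$ occurring in $H^1(P)$ are pairwise non-isomorphic $G_\ell$-modules. Then equality holds throughout \eqref{sandwich}.}

\pf The connected centre of $G_\ell$ acts by scalars on each $V_\psi$. By \eqref{sandwich}, it therefore lies in $\mathbb G_m$. It equals $\mathbb G_m$, because $\det H^1(P)$ is a nonzero power of the cyclotomic character.

So the $V_\psi$ remain pairwise non-isomorphic on the derived group. This list of modules is closed under duality. By the Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{Ka1}, the derived group is all of $S$. \qedto{Lemma 5.6}

\noindent\textit{Proof of the Main Theorem, parts (a) and (b).} First take $P=P_\chi$ with $\chi$ of large order $d$, and $\ell=p(d)$. Let $\psi$ generate $\langle\chi\rangle$. Proposition 5.4 says that $\End\,V_\psi$ has exactly two irreducible summands under $G_\ell$. They must be the scalars and $\mathfrak{sl}(V_\psi)$.

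The image of the derived Lie algebra is a submodule of $\mathfrak{sl}(V_\psi)$. It is nonzero, since a torus cannot act irreducibly there. So it is all of $\mathfrak{sl}(V_\psi)$. (This is the easy half of Larsen's alternative \cite{Ka2}.) By Proposition 5.5, the $V_\psi$ are pairwise non-isomorphic.

Lemma 5.6 now gives $\Hg(P_\chi)=\SU_\chi$, together with the Mumford--Tate conjecture at $\ell=p(d)$. By Larsen--Pink \cite[Theorem 4.3]{LP}, that conjecture for one $\ell$ implies it for all $\ell$. The commutant of $\SU_\chi$ is $\Q(\zeta_d)$, and the maximal order $\Z[\zeta_d]$ already acts on $P_\chi$. This proves (a) over $k$.

Next let $\chi_1\ne\chi_2$ have large orders $d_1,d_2$, and suppose $t(\chi_1,\chi_2)\ne0$. The simple varieties $P_{\chi_1}$ and $P_{\chi_2}$ are then isogenous, so $\Q(\zeta_{d_1})\cong\Q(\zeta_{d_2})$. Hence $d_1,d_2$ are equal or differ by a factor of 2, contrary to Proposition 5.5.

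Thus Lemma 5.6 applies to every product $P$ and every $\ell$. This proves (b) over $k$, and the Mumford--Tate conjecture for $P$.

Finally, let $X$ be defined over $\C$. It is the fibre, at a $\overline\Q$-generic point, of a family of non-hyperelliptic curves over an irreducible variety defined over $\overline\Q$. By \cite{No}, some fibre $X_0$ over $\overline\Q$ also has Jacobian with endomorphism ring $\Z$. Parallel transport identifies the characters of $X$ and $X_0$. Any finite set of covers extends over the family after an \'etale base change.

Hodge classes on abelian varieties are absolute \cite{De}, so the $\overline\Q$-generic point is Hodge generic. Hence the Hodge group of a product of Prym varieties of $X$ contains the corresponding group for $X_0$. By \eqref{upper}, the two are equal when the orders exceed $d_0(X_0)$. Hodge groups determine endomorphism algebras and isogenies, so (a) and (b) follow. \qedto{parts (a) and (b)}

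\section{Algebraic cycles}

It remains to prove (c). Schoen \cite[Theorem 2.0 and Corollary 3.1]{Sc} showed that the Weil classes on the Prym variety of any unramified cyclic cover are algebraic. His cycles come from the canonical linear system, inside the $(2g-2)$nd symmetric power of $X$.

\medskip\noindent\textit{Proof of the Main Theorem, part (c).} Let $P=\prod_iP_{\chi_i}^{r_i}$. By (b), the Hodge classes of $P$ span the invariants of $S=\prod\SL(V_\psi)$ in
$$H^*(P,\C)=\bigwedge\nolimits^*\Bigl(\bigoplus_i\bigoplus_{\langle\psi\rangle=\langle\chi_i\rangle}V_\psi\otimes\C^{r_i}\Bigr).$$
By the first fundamental theorem of invariant theory for $\SL$, these are generated by the invariants of degree 2 together with the determinant spaces
$$\bigwedge\nolimits^{2g-2}V_\psi\otimes\mathrm{Sym}^{2g-2}\C^{r_i}\,.$$
The invariants of degree 2 are spanned by divisor classes, by the Lefschetz theorem.

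The symmetric power is spanned by $(2g-2)$nd powers of integer vectors. So each determinant space is spanned by pullbacks of $\bigwedge^{2g-2}V_\psi$ under homomorphisms $P\to P_{\chi_i}$. These pullbacks lie in the span of algebraic classes, by Schoen's theorem. This proves the Hodge conjecture for $P$.

When $X$ is defined over a number field, Section 5.4 gives the Mumford--Tate conjecture for $P$ and every $\ell$, since taking powers does not change the groups. The Tate classes of $P$ are then spanned by its Hodge classes, which are algebraic. This is the Tate conjecture. \qedto{the Main Theorem}

\end{document}
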